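# Optimal Regret for Quantum Strategies and Multi-Round Quantum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum strategy, or comb, describes an agent or physical process that exchanges quantum messages with its environment over several rounds. Strategies can be learned online with sublinear regret, but the known upper and lower bounds differ by a factor exponential in the number of rounds. In this work we close that gap. With $m$ rounds and $q$ qubits per message, the minimax regret after $T$ steps is $\Theta\big(\min\{T,\sqrt{Tq\,2^{(2m-1)q}}\}\big)$, with universal constants. For general message lengths, the regret is governed by the number of classical questions that superdense coding can deliver to the strategy. Our bounds match up to a constant unless the output lengths fall exponentially, and up to $O(\sqrt m)$ in all cases. The upper bound rests on a new inequality, which bounds the Fisher information of any adaptive experiment by one conditional-entropy term per round. We also obtain optimal mistake bounds for multi-time processes at constant accuracy, an interactive random access code bound, and a first-order method for multi-round zero-sum quantum games.

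## Introduction

The most successful methods for sequential decision problems split the problem over its decision points. This is true of *counterfactual regret minimization* (Zinkevich et al. 2007) and of first-order methods with *dilated* regularizers (Hoda et al. 2010). On a classical decision tree with a set $V$ of reduced pure strategies, dilated entropy achieves regret $O(\sqrt{T\log|V|})$ (Farina et al. 2022; Fan, Kroer, and Farina 2024). Soleymani et al. (2026) proved that this is optimal on every tree for large $T$.

The quantum counterpart of a sequence-form strategy is a *comb* (Gutoski and Watrous 2007; Chiribella, D'Ariano, and Perinotti 2009). Combs model players in quantum games, provers in quantum interactive proofs, and non-Markovian noise. The simplest comb is a $q$-qubit state, which can be learned with regret $O(\sqrt{qT})$ (Aaronson et al. 2018). A single $q$-qubit channel already forces exponentially many mistakes (Aaronson 2007; Raza et al. 2024). Raza et al. therefore study structured classes, and Wang (2026) studies processes with finite memory.

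For unrestricted combs with $m$ rounds and $q$-qubit messages, the best upper bound we know of is $O(2^{2mq}\sqrt{mqT})$, due to Bansal et al. (2024). Embedding a classical tree gives a lower bound of order $\sqrt{Tq\,2^{mq}}$.

In this paper we show that, for $m\ge2$, neither bound is tight. The correct formula is the classical one, with the number of input histories replaced by the number of messages that can be sent by superdense coding. The one-round case is close to the entropic learner over channels that Sarkar (2026) uses for a quantum swap regret. Our contribution is the multi-round case.

The classical analysis does not transfer. It conditions on a history and applies the chain rule for relative entropy. A comb has no conditional strategy at a history, and the natural single-copy quantum chain rule is false (Fang et al. 2020). We decompose *perturbations* of a comb instead. For each member of a family of inner products, a perturbation splits exactly into one piece per round. Each piece is controlled by the curvature of that round's conditional von Neumann entropy. A weighted sum of these entropies then plays the role of dilated entropy.

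## Regret Minimization

We use online convex optimization (Zinkevich 2003). At each time $t=1,\dots,T$, the learner picks a point $J^t$ in a compact convex set and then observes a convex loss $L^t$. Its regret is

$$R^T=\sum_{t=1}^T L^t(J^t)-\min_J\sum_{t=1}^T L^t(J).$$

The *minimax regret* $R^*(T)$ is the least expected regret that a possibly randomized learner can guarantee against all adversaries.

Our learner is *follow-the-regularized-leader* (FTRL), which minimizes the past linearized losses plus a convex regularizer $\Phi$. We write

$$B(J,J')=\Phi(J)-\Phi(J')-\langle\nabla\Phi(J'),J-J'\rangle$$

for the Bregman divergence of $\Phi$. If $J'$ minimizes a function $F=\Phi+\text{(affine)}$ and lies in the relative interior of the domain, then

$$F(J)=F(J')+B(J,J')\quad\text{for all }J. \tag{1}$$

Kullback–Leibler divergences and entropies use natural logarithms.

## Quantum Sequential Decision Making

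An interaction has $m$ rounds. In round $k$ the strategy receives a register $X_k$ of $x_k$ qubits and returns a register $Y_k$ of $y_k$ qubits. Both sides may keep unlimited quantum memory. We assume $y_k\ge1$ for all $k$, and $x_k\ge1$ for $k\ge2$. This loses nothing, since an empty message can be removed by merging rounds or dropping the last one.

Let $a_k=2^{x_k}$, $b_k=2^{y_k}$, $A_k=a_1\cdots a_k$, and $Z_k=X_1Y_1\cdots X_kY_k$. An operator on some of the registers is tacitly tensored with the identity on the others.

A *comb* is an operator $J=J_m\succeq0$ on $Z_m$ for which there are operators $J_k$ on $Z_k$ with $J_0=1$ and

$$\operatorname{Tr}_{Y_k}J_k=J_{k-1}\otimes I_{X_k}\qquad(1\le k\le m). \tag{2}$$

The $J_k$ are linear functions of $J$, and $\operatorname{Tr}J_k=A_k$. The operator $J^\circ=I/(b_1\cdots b_m)$ is a positive definite comb.

A *tester* is a finite family of operators $E_i\succeq0$ with $\sum_iE_i=Q_m\otimes I_{Y_m}$. Here the operators $Q_k\succeq0$ act on $Z_{k-1}X_k$ and satisfy

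$$\operatorname{Tr}Q_1=1,\qquad \operatorname{Tr}_{X_k}Q_k=Q_{k-1}\otimes I_{Y_{k-1}}\qquad(2\le k\le m). \tag{3}$$

Gutoski and Watrous (2007) and Chiribella, D'Ariano, and Perinotti (2009) prove that combs are exactly the physical strategies and testers are exactly the adaptive experiments on them. Outcome $i$ occurs with probability $\operatorname{Tr}(E_iJ)$. A *test* is one element $E$ of a two-outcome tester.

For example, take $x=(0,1)$ and $y=(1,1)$. The strategy sends a qubit, receives a qubit, and answers. A classical tester can ask two different questions. If the first qubit is half of an EPR pair, a quantum tester can apply a Pauli operator and return it, which asks one of four questions (Bennett and Wiesner 1992).

To count questions in general, define

$$\mu_1=0,\qquad \mu_k=\min\{\mu_{k-1}+x_k,\ y_1+\dots+y_{k-1}\},\qquad N_k=A_k2^{\mu_k}. \tag{4}$$

Thus $\mu_k$ is the largest number of output qubits that can have been returned by round $k$. Such counts also govern the classical capacity of two-way quantum communication (Nayak and Salzman 2006). The sequence $\mu_k$ is nondecreasing, so

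$$N_k\le 2^{-(x_{k+1}+\dots+x_m)}N_m\le 2^{-(m-k)}N_m. \tag{5}$$

**Lemma 1.** *Every tester satisfies the following.*

*(i) For every comb $J$ and every operator $U$ on $Z_k$, we have $\sum_i\operatorname{Tr}(E_iU^\dagger JU)=\operatorname{Tr}(Q_kU^\dagger J_kU)$.*

*(ii) $Q_k\preceq2^{\mu_k}I$.*

*Proof.* (i) The left side equals $\operatorname{Tr}(Q_mU^\dagger J_mU)$. For $l>k$, the operator $U$ does not act on $X_lY_l$. Tracing out $Y_l$ by (2) and then $X_l$ by (3) gives $\operatorname{Tr}(Q_lU^\dagger J_lU)=\operatorname{Tr}(Q_{l-1}U^\dagger J_{l-1}U)$. Repeat until $l=k$.

(ii) By (3), $\|Q_k\|\le\operatorname{Tr}Q_k=b_1\cdots b_{k-1}$. The average of the conjugates of $Q_k$ by the $a_k^2$ Pauli operators on $X_k$ is $(\operatorname{Tr}_{X_k}Q_k)\otimes I/a_k$. All terms of this average are positive semidefinite, and one of them is $Q_k/a_k^2$. Hence $\|Q_k\|\le a_k\|Q_{k-1}\|$ for $k\ge2$. Induction with (4) finishes the proof. ∎

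## Regret in Quantum Sequential Decision Making

At time $t$ the learner picks a comb $J^t$. The adversary then picks a test $E^t$ and a convex $1$-Lipschitz function $\ell^t:[0,1]\to\mathbb R$. The loss is $L^t(J)=\ell^t(\operatorname{Tr}E^tJ)$. This is the model of Aaronson et al. (2018) and Bansal et al. (2024). It includes every affine loss with values in $[0,1]$ (Lemma 4). Define

$$D=\sum_{k=1}^mN_ky_k,\qquad \Lambda=\sum_{k=1}^m\sqrt{N_ky_k}.$$

**Theorem 1.** *For all message lengths and all $T\ge1$,*

$$\tfrac1{12}\min\{T,\sqrt{TD}\}\ \le\ R^*(T)\ \le\ \min\{T,\Lambda\sqrt T\}.$$

*We always have $\Lambda^2\le mD$. If $y_k\le2^{(m-k)/2}y_m$ for every $k$, then $N_my_m\le D\le\Lambda^2\le40N_my_m$, and so*

$$R^*(T)=\Theta\big(\min\{T,\sqrt{TN_my_m}\}\big).$$

The inequality $\Lambda^2\le mD$ is Cauchy–Schwarz. The constant $40$ follows from (5) and $(\sum_{j\ge0}2^{-j/4})^2<40$. The upper bound $T$ holds for any learner. The next two sections prove the remaining bounds.

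If all inputs have $x$ qubits and all outputs have $y$ qubits, then $N_m=2^{mx+(m-1)\min\{x,y\}}$. This gives the rate in the abstract. For comparison, the general theorem of Bansal et al. gives $4N_m\sqrt{T\ln\dim Z_m}$ even when it is supplied with Lemma 1(ii).

## Round-by-Round Decomposition

We attach to round $k$ the function

$$\varphi_k(J)=\operatorname{Tr}(J_k\ln J_k)-a_k\operatorname{Tr}(J_{k-1}\ln J_{k-1})+A_k\ln b_k .$$

By (2), it equals $A_k\big(\ln b_k-S(Y_k\mid Z_{k-1}X_k)\big)$, where $S$ is the conditional von Neumann entropy of the state $J_k/A_k$. Subadditivity and the Araki–Lieb inequality give $|S(Y_k\mid Z_{k-1}X_k)|\le\ln b_k$. Therefore

$$0\le\varphi_k(J)\le2A_k\ln b_k\le 2A_ky_k,\qquad\varphi_k(J^\circ)=0. \tag{6}$$

Write $\varphi_k''(J;\delta)$ for the second derivative of $\tau\mapsto\varphi_k(J+\tau\delta)$ at $\tau=0$.

The next theorem is our central result. Its proof uses the resolvent representation of the entropy Hessian from Lesniewski and Ruskai (1999). It also uses the Cauchy–Schwarz step with which Braunstein and Caves (1994) bound Fisher information.

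**Theorem 2.** *Let $J$ be a positive definite comb and let $\delta$ be a difference of two combs. Then $\varphi_k''(J;\delta)\ge0$ for all $k$, and every tester satisfies*

$$\left(\sum_{i:\,E_i\ne0}\frac{(\operatorname{Tr}E_i\delta)^2}{\operatorname{Tr}E_iJ}\right)^{1/2}\le\ \sum_{k=1}^m\sqrt{2^{\mu_k}\,\varphi_k''(J;\delta)}.$$

*Proof.* The marginals $\delta_k$ satisfy (2) with $\delta_0=0$, and each $J_k$ is positive definite. Fix $s>0$. On operators on $Z_k$, define the inner product

$$\langle U,V\rangle_k=\operatorname{Tr}\big[U^\dagger(J_kV+sVJ_k)\big].$$

Let $H_k$ be the unique solution of

$$J_kH_k+sH_kJ_k=\delta_k. \tag{7}$$

In particular, $H_0=0$. If $J_k$ has eigenvalues $\lambda_\alpha$, then in its eigenbasis

$$\langle H_k,H_k\rangle_k=\sum_{\alpha,\beta}\frac{|(\delta_k)_{\alpha\beta}|^2}{\lambda_\alpha+s\lambda_\beta}.$$

The second derivative of $\operatorname{Tr}(J_k\ln J_k)$ in direction $\delta_k$ is the same sum with $1/(\lambda_\alpha+s\lambda_\beta)$ replaced by

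$$\frac{\ln\lambda_\alpha-\ln\lambda_\beta}{\lambda_\alpha-\lambda_\beta}=\int_0^\infty\frac{ds}{(1+s)(\lambda_\alpha+s\lambda_\beta)},$$

which is read as $1/\lambda_\alpha$ when the eigenvalues coincide. Hence

$$\varphi_k''(J;\delta)=\int_0^\infty\frac{c_k(s)}{1+s}\,ds,\qquad c_k(s):=\langle H_k,H_k\rangle_k-a_k\langle H_{k-1},H_{k-1}\rangle_{k-1}. \tag{8}$$

We next show that $c_k(s)$ is a squared length. Tracing out $X_kY_k$ sends $J_k$ to $a_kJ_{k-1}$ and $\delta_k$ to $a_k\delta_{k-1}$. For $U,V$ on $Z_{k-1}$, this gives $\langle U,V\rangle_k=a_k\langle U,V\rangle_{k-1}$, and also

$$\langle U,H_k\rangle_k=\operatorname{Tr}(U^\dagger\delta_k)=a_k\operatorname{Tr}(U^\dagger\delta_{k-1})=\langle U,H_{k-1}\rangle_k .$$

So $\Delta_k:=H_k-H_{k-1}$ is orthogonal to $H_{k-1}$. By Pythagoras,

$$c_k(s)=\langle\Delta_k,\Delta_k\rangle_k=u_k+sv_k,$$

where $u_k=\operatorname{Tr}(\Delta_k^\dagger J_k\Delta_k)$ and $v_k=\operatorname{Tr}(\Delta_kJ_k\Delta_k^\dagger)$ are nonnegative. With (8), this proves $\varphi_k''(J;\delta)\ge0$.

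Since $H_m=\sum_k\Delta_k$, equation (7) splits the perturbation as

$$\delta=\sum_{k=1}^m\big(J\Delta_k+s\Delta_kJ\big),$$

where $\Delta_k$ acts only on the first $k$ rounds. Let $p_i=\operatorname{Tr}E_iJ$. Cauchy–Schwarz for the matrices $J^{1/2}E_i^{1/2}$ and $J^{1/2}\Delta_kE_i^{1/2}$ gives

$$|\operatorname{Tr}(E_iJ\Delta_k)|^2\le p_i\operatorname{Tr}(E_i\Delta_k^\dagger J\Delta_k).$$

Divide by $p_i$, sum over $i$, and apply both parts of Lemma 1. The result is

$$\sum_i\frac{|\operatorname{Tr}(E_iJ\Delta_k)|^2}{p_i}\le\operatorname{Tr}(Q_k\Delta_k^\dagger J_k\Delta_k)\le2^{\mu_k}u_k .$$

The number $\operatorname{Tr}(E_i\Delta_kJ)$ is the complex conjugate of $\operatorname{Tr}(E_iJ\Delta_k^\dagger)$. The same argument applied to $\Delta_k^\dagger$ therefore gives $\sum_i|\operatorname{Tr}(E_i\Delta_kJ)|^2/p_i\le2^{\mu_k}v_k$.

Let $W$ denote the left side of the inequality in the theorem. The triangle inequality in $\ell_2$, followed by Cauchy–Schwarz, gives

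$$W\le\sum_k2^{\mu_k/2}\big(\sqrt{u_k}+s\sqrt{v_k}\big)\le\sum_k2^{\mu_k/2}\sqrt{(1+s)\,c_k(s)} .$$

This holds for every $s>0$, and $W$ does not depend on $s$. Average it against the probability measure $ds/(1+s)^2$. Jensen's inequality and (8) give

$$W\le\sum_k2^{\mu_k/2}\left(\int_0^\infty\frac{c_k(s)}{1+s}\,ds\right)^{1/2}=\sum_k\sqrt{2^{\mu_k}\varphi_k''(J;\delta)}.\qquad∎$$

By continuity, each $\varphi_k$ is convex on the whole set of combs. We combine these functions into one regularizer:

$$\Phi=\sum_{k=1}^m\frac{2^{\mu_k}}{\pi_k}\,\varphi_k,\qquad\pi_k=\frac{\sqrt{N_ky_k}}{\Lambda}.$$

From (6) we get

$$0=\Phi(J^\circ)\le\Phi(J)\le\sum_k\frac{2N_ky_k}{\pi_k}=2\Lambda^2. \tag{9}$$

**Corollary 1.** *Let $J$ and $J'$ be combs, with $J'$ positive definite. If a tester has outcome distributions $p$ on $J$ and $p'$ on $J'$, then $\mathrm{KL}(p\|p')\le B(J,J')$. In particular, every test $E$ satisfies*

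$$2\big(\operatorname{Tr}E(J-J')\big)^2\le B(J,J'). \tag{10}$$

*Proof.* Let $\delta=J-J'$ and $h(K)=\sum_i\operatorname{Tr}(E_iK)\ln\operatorname{Tr}(E_iK)$. At a positive definite comb, $h''$ in direction $\delta$ is the square of the left side in Theorem 2. Since $\sum_k\pi_k=1$, Cauchy–Schwarz bounds the square of the right side by $\Phi''$.

The comb $J'+\tau\delta$ is positive definite for $0\le\tau<1$. So $\Phi-h$ is convex on that part of the segment, and by continuity on all of it. The Bregman divergence of $\Phi$ therefore dominates that of $h$, which is $\mathrm{KL}(p\|p')$. Pinsker's inequality gives (10). ∎

To use (1) and (10), we need the iterates to avoid the boundary. The following lemma is proved in the supplementary material.

**Lemma 2.** *Every minimizer of $\Phi$ plus an affine function over the set of combs is positive definite.*

Let $p^t=\operatorname{Tr}E^tJ^t$, and let $g^t\in[-1,1]$ be a subgradient of $\ell^t$ at $p^t$. For a step size $\eta>0$, the learner plays a minimizer $J^t$ of

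$$F^t(J)=\Phi(J)+\eta\sum_{\tau<t}g^\tau\operatorname{Tr}E^\tau J .$$

**Theorem 3.** *For every sequence of tests, all coefficients $g^t\in[-1,1]$, and every comb $J$,*

$$\sum_{t=1}^Tg^t\big(p^t-\operatorname{Tr}E^tJ\big)\le\frac{2\Lambda^2}\eta+\frac{\eta T}8. \tag{11}$$

*With $\eta=4\Lambda/\sqrt T$, the regret is at most $\Lambda\sqrt T$.*

*Proof.* Let $z=\operatorname{Tr}E^t(J^{t+1}-J^t)$. By Lemma 2, (1), and (10),

$$F^{t+1}(J^{t+1})-F^t(J^t)=B(J^{t+1},J^t)+\eta g^t(p^t+z)\ge\eta g^tp^t+2z^2+\eta g^tz\ge\eta g^tp^t-\frac{\eta^2}8 .$$

Sum over $t$. By (9), $F^1(J^1)=0$ and

$$F^{T+1}(J^{T+1})\le F^{T+1}(J)\le2\Lambda^2+\eta\sum_tg^t\operatorname{Tr}E^tJ .$$

This proves (11). By convexity of the $\ell^t$, the regret against $J$ is at most the left side of (11). ∎

Treating $H_m$ as a single piece in the proof of Theorem 2 would give $N_m(y_1+\dots+y_m)$ in place of $\Lambda^2$. The decomposition removes this extra factor, which is $m$ when the outputs have equal length.

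## A Lower Bound from Superdense Coding

We build a comb that stores a large table and can be asked for any entry. Its outputs must carry both the answers and the entanglement needed for later questions. The construction divides them so that no questions are lost.

**Lemma 3.** *There are $d\ge D/6$ tests $E_1,\dots,E_d$ such that, for every $f\in\{0,1\}^d$, some comb $J$ has $\operatorname{Tr}E_jJ=f_j$ for all $j$.*

*Proof.* Let $r_k=x_{k+1}+\dots+x_m$. Call round $k$ *wide* if $y_k\ge2r_k$. Round $m$ is wide. Set $y_k'=\lfloor y_k/2\rfloor$ in wide rounds and $y'_k=y_k$ in the others.

In round $k$, the comb outputs halves of $y_k'$ fresh EPR pairs and keeps the other halves. The tester fills $X_k$ with as many unreturned halves as possible, in a fixed order, and encodes two bits in each by superdense coding. Each remaining qubit of $X_k$ carries one bit. The number of halves returned by round $k$ satisfies $\mu'_1=0$ and

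$$\mu_k'=\min\{\mu'_{k-1}+x_k,\ y_1'+\dots+y'_{k-1}\}.$$

We show by induction that $\mu'_k=\mu_k$. If no round before $k$ is wide, this recursion is (4). If some round $i<k$ is wide, then $y_i'\ge r_i$, so

$$\mu'_{k-1}+x_k\le\mu'_i+r_i\le y'_1+\dots+y'_i\le y_1'+\dots+y'_{k-1}\le y_1+\dots+y_{k-1}.$$

Both minima then equal $\mu_{k-1}+x_k$, which completes the induction. By round $k$, the comb has therefore decoded without error a string $z$ of $\log_2N_k$ bits chosen by the tester.

In each wide round, the comb uses its other $\lceil y_k/2\rceil$ output qubits to send the table entries $f(k,z,i)$, for $1\le i\le\lceil y_k/2\rceil$, in the computational basis. Test $(k,z,i)$ transmits $z$, followed by zeros, and accepts if the $i$th table qubit of round $k$ is $1$. This gives

$$d=\sum_{k\text{ wide}}N_k\lceil y_k/2\rceil\ \ge\ N_m$$

tests with the required property.

Wide rounds contribute at most $2d$ to $D$. In the other rounds, the $r_k$ are distinct positive integers and $y_k<2r_k$. By (5), these rounds contribute at most $N_m\sum_{r\ge1}2r\,2^{-r}=4N_m\le4d$. Hence $D\le6d$. ∎

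*Proof of the lower bound in Theorem 1.* We use the standard random-sign argument (Ben-David, Pál, and Shalev-Shwartz 2009). Let $d'=\min\{d,T\}$ and $n=\lfloor T/d'\rfloor$, so that $d'n\ge T/2$. Present each of $E_1,\dots,E_{d'}$ exactly $n$ times, with losses $\ell^t(p)=\sigma^tp$ for independent uniform signs $\sigma^t$. Use the zero loss in the remaining steps.

Every learner has expected loss zero. Let $S_j$ be the sum of the signs shown with $E_j$. By Lemma 3, some comb has total loss $\sum_j\min\{0,S_j\}$. Hölder's inequality gives

$$\mathbb E|S_j|\ge\frac{(\mathbb ES_j^2)^{3/2}}{(\mathbb ES_j^4)^{1/2}}\ge\sqrt{n/3}.$$

Since $S_j$ is symmetric and $d'\ge\min\{T,D\}/6$, the expected regret is at least

$$\frac{d'}2\sqrt{\frac n3}\ge\frac12\sqrt{\frac{d'T}6}\ge\frac1{12}\min\{T,\sqrt{TD}\}.\qquad∎$$

This bound holds even if the learner sees $E^t$ first and may predict any number in $[0,1]$.

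## Application Domains

### Multi-time processes

Suppose the tests are run on a fixed unknown process $J^*$. After predicting $p^t$, the learner receives a number $f^t$ within $\varepsilon/3$ of $\operatorname{Tr}E^tJ^*$. A *mistake* is a step with $|p^t-\operatorname{Tr}E^tJ^*|>\varepsilon$.

**Corollary 2.** *There is a learner that makes at most $9\Lambda^2/\varepsilon^2$ mistakes. For $\varepsilon<1/2$, every deterministic learner can be forced to make at least $D/6$ mistakes.*

*Proof.* Run FTRL with $\eta=4\varepsilon/3$, but update only when $|p^t-f^t|>2\varepsilon/3$, using $g^t=\operatorname{sign}(p^t-f^t)$. Every mistake causes an update. Every update has $g^t(p^t-\operatorname{Tr}E^tJ^*)>\varepsilon/3$. After $M$ updates, (11) gives

$$\frac{M\varepsilon}3\le\frac{3\Lambda^2}{2\varepsilon}+\frac{M\varepsilon}6,$$

so $M\le9\Lambda^2/\varepsilon^2$.

For the lower bound, present the tests of Lemma 3 in turn. Answer each with a bit at distance at least $1/2$ from the prediction. ∎

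A $q$-qubit system with $n$ intermediate interventions has $x_1=0$, $m=n+1$, and $q$ qubits in all other messages. At any fixed accuracy $\varepsilon<1/2$, its optimal mistake bound is $\Theta(q\,4^{nq})$.

### Classical feed-forward

A tester has *classical feed-forward* if it prepares each input $X_k$, for $k\ge2$, afresh from its classical measurement record. It may still keep quantum memory and end with a joint measurement.

**Corollary 3.** *Against testers with classical feed-forward, Theorem 1 holds with every $N_k$ replaced by $A_k$.*

*Proof.* Summing over records $z$, such a tester has $Q_k=\sum_zP_z\otimes\sigma_z$. Here the $\sigma_z$ are states on $X_k$, and the $P_z\succeq0$ sum to $Q_{k-1}\otimes I_{Y_{k-1}}$. Hence $Q_k\preceq Q_{k-1}\otimes I$, and by induction $Q_k\preceq I$. The upper bound uses $\mu_k$ only through Lemma 1(ii), so we may set $\mu_k=0$. For the lower bound, a classical table with $y_k$ entries for each input history in round $k$ gives $d=\sum_kA_ky_k$. ∎

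The sum $\sum_kA_ky_k$ equals $\log_2|V|$ for the classical tree with the same message lengths. For equal output lengths and large $T$, the ability to feed quantum information back therefore raises the regret by a factor $\Theta(2^{\mu_m/2})$.

### Interactive random access codes

**Corollary 4.** *Suppose that $n$-bit strings are encoded as combs, and that for each $j$ one test recovers bit $j$ with probability at least $1/2+\varepsilon$. Then $n\le\Lambda^2/\varepsilon^2$.*

*Proof.* Draw the string uniformly. At time $j$, present the test that accepts when it decodes bit $j$ as $1$. Use the loss $-p$ if the bit is $1$, and $p$ otherwise. The learner has expected loss zero, while the encoding has expected loss at most $-\varepsilon n$. Theorem 3 gives $\varepsilon n\le\Lambda\sqrt n$. ∎

For states, this is the bound of Nayak (1999) up to a constant. For the Index problem without prior entanglement, suppose the player holding the index sends $x$ qubits in total and outputs the answer. If the other player's *longest single message* has $y$ qubits, then (5) and $N_m\le4^x$ give

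$$n\le 12\cdot4^xy/\varepsilon^2$$

for any number of rounds. Jain, Radhakrishnan, and Sen (2002) proved a related trade-off, with a factor $2^{O(x)}$ and total communication in place of $y$.

### Zero-sum quantum games

In a refereed quantum game, two players use combs $J$ and $K$, with parameters $\Lambda_1$ and $\Lambda_2$. The first player loses with probability $u(J,K)$, a bilinear function with values in $[0,1]$ on pairs of combs (Gutoski and Watrous 2007).

**Theorem 4.** *After $T$ iterations, mirror prox (Nemirovski 2004) with the regularizer above returns combs $\bar J,\bar K$ with*

$$\max_Ku(\bar J,K)-\min_Ju(J,\bar K)\le\frac{2\Lambda_1\Lambda_2}T .$$

The proof is in the supplementary material. When each player sends a single state, this recovers the rate of Vasconcelos et al. (2023). Each iteration solves a constant number of convex programs of size polynomial in the dimensions of the combs.

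## Conclusions and Future Research

We showed that a perturbation of a quantum strategy splits into one piece per round, each controlled by a conditional entropy. The resulting regularizer is optimal up to a universal constant whenever the output lengths do not fall exponentially. This covers all processes with messages of equal length.

Two questions remain. When the output lengths do fall exponentially, our bounds can differ by a factor of order $\sqrt m\le\sqrt{1+\log_2N_m}$, and we do not know which is tight. Also, classical dilated entropy has a closed-form proximal step, whereas ours requires a convex program. It would be useful to find an equally simple update for combs.

## Supplementary Material

### Omitted proofs

**Proof of Lemma 2.** Let $J$ be a singular comb, and let $k$ be the first index with $J_k$ singular. Put $J^\tau=(1-\tau)J+\tau J^\circ$ and $b=b_1\cdots b_k$. Then $J^\tau_k=(1-\tau)J_k+\tau I/b$.

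Each zero eigenvalue of $J_k$ contributes $(\tau/b)\ln(\tau/b)$ to $\operatorname{Tr}(J_k^\tau\ln J_k^\tau)$. The other eigenvalues change this trace by $O(\tau)$. The term involving $J_{k-1}$ also changes by $O(\tau)$, because $J_{k-1}$ is positive definite. Hence $(\varphi_k(J^\tau)-\varphi_k(J))/\tau\to-\infty$ as $\tau\downarrow0$.

For $l\ne k$, convexity and (6) give $\varphi_l(J^\tau)\le\varphi_l(J)$. An affine term changes by $O(\tau)$. So $J$ is not a minimizer. ∎

The next fact is standard, and we include its proof for completeness.

**Lemma 4.** *Every affine function $\alpha$ from combs to $[0,1]$ has the form $\alpha(J)=\operatorname{Tr}EJ$ for a test $E$.*

*Proof.* Let $\mathcal V$ be the real span of the combs. Its positive semidefinite elements are the nonnegative multiples of combs, and it contains the positive definite operator $J^\circ$. Both $\alpha$ and $1-\alpha$ extend to positive linear functionals on $\mathcal V$. By Krein's extension theorem, they are represented by operators $E,E'\succeq0$. Thus $P=E+E'$ satisfies $\operatorname{Tr}PJ=1$ for every comb.

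Adding to $J^\circ$ a small Hermitian $\delta$ with $\operatorname{Tr}_{Y_m}\delta=0$ gives another comb. So $P$ is orthogonal to all such $\delta$, which forces $P=Q_m\otimes I_{Y_m}$ with $Q_m\succeq0$. Every $(m-1)$-round comb extends to an $m$-round comb, so $\operatorname{Tr}_{X_m}Q_m$ has inner product $1$ with every $(m-1)$-round comb. Induction on $m$ gives (3). ∎

**Proof of Theorem 4.** For a difference $\delta$ of combs, let $\|\delta\|=\max_E|\operatorname{Tr}E\delta|$, with the maximum over tests. By Lemma 4, the affine function $K\mapsto u(\delta,K)$ takes values in $[-\|\delta\|,\|\delta\|]$. Rescaling it to $[0,1]$ and applying Lemma 4 again gives

$$|u(\delta,\delta')|\le2\|\delta\|\,\|\delta'\|. \tag{12}$$

Let $\theta=\Lambda_2/\Lambda_1$. On pairs $z=(J,K)$, use the regularizer $\omega(z)=\theta\Phi_1(J)+\theta^{-1}\Phi_2(K)$, where $\Phi_1$ and $\Phi_2$ are the players' regularizers. By (9), $0\le\omega\le4\Lambda_1\Lambda_2$. By (10), when $z-z'=(\delta,\delta')$ and $z'$ is positive definite, its Bregman divergence satisfies

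$$B(z,z')\ge2\theta\|\delta\|^2+2\theta^{-1}\|\delta'\|^2. \tag{13}$$

For $z=(J,K)$, define the linear functional $G_z(v)=u(v_1,K)-u(J,v_2)$. Start at $z^1=(J^\circ,K^\circ)$ and iterate

$$w^t=\arg\min_v\{2G_{z^t}(v)+B(v,z^t)\},\qquad z^{t+1}=\arg\min_v\{2G_{w^t}(v)+B(v,z^t)\}.$$

All iterates are positive definite by Lemma 2. Apply (1) to the first minimization at $z^{t+1}$ and to the second at an arbitrary $v$. Combining the two identities gives

$$2G_{w^t}(w^t-v)=B(v,z^t)-B(v,z^{t+1})+2(G_{w^t}-G_{z^t})(w^t-z^{t+1})-B(z^{t+1},w^t)-B(w^t,z^t).$$

Write $\alpha=w^t-z^t$ and $\beta=w^t-z^{t+1}$. By (12), the AM–GM inequality, and (13),

$$2(G_{w^t}-G_{z^t})(\beta)\le4\|\beta_1\|\|\alpha_2\|+4\|\alpha_1\|\|\beta_2\|\le B(z^{t+1},w^t)+B(w^t,z^t).$$

Summing over $t$, we obtain

$$\sum_{t=1}^TG_{w^t}(w^t-v)\le\tfrac12B(v,z^1)=\tfrac12\omega(v)\le2\Lambda_1\Lambda_2 .$$

Let $(\bar J,\bar K)$ be the average of the $w^t$. For $v=(J,K)$, the left side equals $T\big(u(\bar J,K)-u(J,\bar K)\big)$. Maximizing over $v$ proves the theorem. ∎
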